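# Fibre bundles in the surgery structure sets of the Cayley plane and of 2-connected manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $k$ and up to multiples, which elements of the smooth structure set of $\mathbb{OP}^2\times D^k$ come from smooth fibre bundles over $S^k$. It follows that a smooth $\mathbb{OP}^2$-bundle over $S^k$ with nonzero $\hat A$-genus exists if and only if $k\in\{4,8,12,16,20\}$. The realisation criterion holds for every closed 2-connected manifold of even dimension at least 6, in all but three degrees. We also extend Mandal and Sarkar's computation of the structure sets beyond the case $4\mid k$.

## 1. Introduction

Let $M$ be a closed simply connected smooth manifold of dimension $d\ge5$, and let $P=\mathbb{OP}^2$. For $k\ge 1$ put
$$\mathcal S_k(M)=\mathcal S^{\rm DIFF}_\partial(M\times D^k)\cong\pi_k\big(\mathrm{hAut}(M)/\widetilde{\mathrm{Diff}}(M)\big).$$
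Gluing $M\times D^k$ to a representative of $\xi\in\mathcal S_k(M)$ gives a closed manifold $E_\xi\simeq M\times S^k$. It is the total space of a block bundle.

Let $\mathcal B_k(M)\subset\mathcal S_k(M)$ be the image of $\pi_k(\mathrm{hAut}(M)/\mathrm{Diff}(M))$. It consists of the classes of fibre homotopically trivialised smooth fibre bundles. Cohomology is rational, except in Section 7.

### Previous results

- Mandal and Sarkar [MS] compute $\mathcal S_k(P)$ for $4\mid k$, where it has rank 2. They find the 2-part of the index of the image of the surgery obstruction. They also construct smooth $P$-bundles over $S^4,S^8,S^{12}$ with $\hat A\neq0$.
- Frenck [Fr], extending Krannich–Kupers–Randal-Williams [KKR], realises block bundles rationally by fibre bundles in a range. The range is about $k\le d/3$ in general. It is $k\le\min(d-1,2\ell-1)$ if $M$ is $\ell$-connected and $d$ is even. For $P$ this gives $k\le13$.
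- In high degrees Pontryagin classes obstruct realisation [ER, Fr]. For $k>2d$, every $M$-bundle over $S^k$ has $\hat A=0$ [Wi, Lemma 2.3].
- Krannich and Kupers [KK3, Theorem D] realise *topological* block bundles rationally in all degrees, relative to the boundary, for 2-connected smoothable manifolds of dimension at least 13 with 2-connected boundary. They note that the smooth analogue is false.

### New results

**Theorem A.** *Let $k\geq1$.*

*(a) A class $\xi\in\mathcal S_k(P)$ has a nonzero multiple in $\mathcal B_k(P)$ if and only if $p_i(E_\xi)=0$ for all $i\ge8$.*

*(b) For $4\mid k$ the ranks are as follows.*

| $k$ | $4,8,12$ | $16$ | $20$ | $24$ | $\ge28$ |
|---|---|---|---|---|---|
| $\mathcal B_k(P)$ | 2 | 1 | 1 | 0 | 0 |
| image of $\pi_kB\mathrm{Diff}(P)\to\pi_kB\widetilde{\mathrm{Diff}}(P)$ | 2 | 2 | 1 | 1 | 0 |

*(c) There is a smooth bundle $P\to E\to S^k$ with $\hat A(E)\ne0$ if and only if $k\in\{4,8,12,16,20\}$.*

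This follows from a general criterion.

**Theorem B.** *Let $M$ be a closed 2-connected smooth manifold of dimension $d=2n\ge6$. Let $k\ge1$ with $k\notin\{2d-8,\,2d-7,\,2d-4\}$. Then $\xi\in\mathcal S_k(M)$ has a nonzero multiple in $\mathcal B_k(M)$ if and only if $p_i(E_\xi)=0$ for all $i\ge n$. The "only if" part holds for every $k$.*

**Corollary C.**

*(a) The spaces of metrics of positive sectional curvature and of positive Ricci curvature on $P$ have elements of infinite order in $\pi_{15}$ and in $\pi_{19}$.*

*(b) Let $M$ be as in Theorem B, with a nonzero rational Pontryagin class. If $3\le k\le d-4$ and $4\mid d+k$, there is a smooth $M$-bundle over $S^k$ with $\hat A\ne0$. Every nonempty $\mathrm{Diff}(M)$-invariant space of positive scalar curvature metrics then has an element of infinite order in $\pi_{k-1}$.*

The last result concerns the groups $\mathcal S_k(P)$ themselves. Let $\mathcal N_k=[\Sigma^kP_+,G/O]$. With $B_1=\frac16,B_2=\frac1{30},\dots$ the Bernoulli numbers, write $B_s/4s=n_s/j_s$ in lowest terms. Put
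$$t_s=\kappa_s2^{2s-2}(2^{2s-1}-1)n_s,$$
where $\kappa_s$ is 1 for even $s$ and 2 for odd $s$.

**Theorem D.** *For all $k\geq 1$,*
$$\mathcal N_k\cong\pi_k(G/O)\oplus\pi_{k+8}(BO)^2\oplus[\Sigma^kP,\operatorname{cok}J].$$

*(a) For $k=4m$, the image of the surgery obstruction is generated by $g_m=\gcd(t_m,t_{m+2},t_{m+4})$, and there is an exact sequence*
$$0\to\mathbb Z/g_m\to\mathcal S_{k-1}(P)\to\mathcal N_{k-1}\to0.$$

*(b) Let $k\equiv2\pmod4$, with $k\ne2^j-18$ for all $j\ge8$. If $k\in\{2,6,14,30,46,62,110,126\}$, then $\mathcal S_k(P)$ has index two in $\mathcal N_k$, and $\mathcal S_{k-1}(P)\cong\mathcal N_{k-1}$. Otherwise $\mathcal S_k(P)\cong\mathcal N_k$, and $\mathcal S_{k-1}(P)\to\mathcal N_{k-1}$ is onto with kernel $\mathbb Z/2$.*

I do not settle the degrees excluded in Theorems B and D, nor the extension problems in Theorem D. Theorem A has no excluded degrees.

### Method

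We turn a family of automorphisms of the tangent bundle of the punctured manifold into a family of embeddings. We cap this off to a topological bundle, and then smooth it.

Varying Pontryagin classes through the little discs operad is an idea of Weiss [We] and Krannich–Kupers [KK3]. Here it is carried out with no fixed disc in the fibre, and with structure group $SO(d-1)$ in place of $SO(d-2)$. The bundles over $S^{16}$ and $S^{20}$ need the first change, and the one over $S^{20}$ also needs the second.

## 2. Pontryagin classes

In Sections 2–5, $M$ is as in Theorem B. The space $\widetilde{\mathrm{Diff}}(M)/\mathrm{Diff}(M)$ is simply connected by Cerf's theorem, so $\mathcal B_k(M)=\mathcal S_k(M)$ for $k\le2$. The condition in Theorem B is then vacuous. We therefore assume $k\ge3$.

Let $E$ be either some $E_\xi$, or the total space of a fibre homotopically trivialised topological $M$-bundle over $S^k$. Let $f\colon M\times S^k\to E$ be the given homotopy equivalence, and let $\iota\in H^k(S^k)$ be the orientation class. Write
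$$f^*p(E)=p(M)\times1+q\times\iota,\qquad q=\sum_{i\geq 1}q_i,\quad q_i\in H^{4i-k}(M).$$
For $i\ge n$ we have $p_i(M)=0$, so $p_i(E)=0$ if and only if $q_i=0$. For a bundle, $p(E)$ is also the Pontryagin class of the vertical tangent bundle $T_vE$.

Put $\epsilon=q/p(M)$, with components $\epsilon_i\in H^{4i-k}(M)$. Then $f^*p(E)=p(M)(1+\epsilon\times\iota)$. Since $\iota^2=0$, multiplicativity gives
$$\operatorname{sign}E=\Big\langle L(M)\sum h_i\epsilon_i,[M]\Big\rangle,\qquad \hat A(E)=\Big\langle\hat A(M)\sum a_i\epsilon_i,[M]\Big\rangle.\tag{1}$$
The signature theorem holds for topological manifolds, so (1) is valid in both cases. Here $h_i$ and $a_i$ are the coefficients of $p_i$ in $L_i$ and $\hat A_i$:
$$h_i=(2/\pi)^{2i}\eta(2i)>0,\qquad a_i=-(2\pi)^{-2i}\zeta(2i)<0,\tag{2}$$
where $\eta(s)=1-2^{-s}+3^{-s}-\cdots$.

Let $\lambda(q)$ be the first linear form in (1). We have $\lambda(q)=0$, since $E\simeq M\times S^k$.

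**Lemma 2.1.**

*(a) An element of $\ker\lambda$ is determined by its restriction to $M$ minus a disc.*

*(b) The map $\xi\mapsto q(\xi)$ induces an isomorphism $\mathcal S_k(M)\otimes\mathbb Q\cong\ker\lambda$.*

*(c) If $E$ is a bundle as above, then $f^*e(T_vE)=e(M)\times1$. In particular $e(T_vE)^2=0$.*

*Proof.* (a) Restriction loses only the component $q_m\in H^d(M)$, which occurs when $d+k=4m$. Its coefficient in $\lambda$ is $h_m\ne0$.

(b) In the surgery sequence, $L_{d+k+1}(\mathbb Z)$ acts through the finite group $bP_{d+k+1}$. Pontryagin classes identify the rational normal invariants with $\bigoplus_iH^{4i-k}(M)$, and the normal invariant of $\xi$ corresponds to $\pm\epsilon$. The rational surgery obstruction is $\lambda/8$.

(c) The bundle $T_vE$ is the normal microbundle of the diagonal $\Delta\colon E\to E\times_{S^k}E$. So its Euler class is $\Delta^*\Delta_!(1)$. The maps $f$ and $f\times_{S^k}f$ are orientation-preserving homotopy equivalences of closed manifolds, and they commute with the diagonals. ∎

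For a smooth bundle, $T_vE$ is a vector bundle of rank $2n$. Thus $p_i=0$ for $i>n$, and $p_n=e^2=0$ by (c). This proves the "only if" part of Theorem B.

## 3. Quoted results

Limits, orbits and mapping spaces are understood in the homotopy-invariant sense.

Let $\mathcal D_s$ be the $\infty$-category of the manifolds $S\times\mathbb R^d$, for sets $S$ with $|S|\le s$, and smooth embeddings. A $d$-manifold $X$ gives a presheaf $\underline X=\mathrm{Emb}(-,X)$ on it.

**(Q1) Convergence** [GW, GK, BW1]. If $X$ is compact and built from handles of index $\le d-3$, the connectivity of
$$\mathrm{Emb}(X,X')\to\mathrm{Map}_{\mathcal D_s}(\underline X,\underline{X'})$$
tends to infinity with $s$.

Fix $r\geq 2$. Let $\mathbb E_d$ be the unital little $d$-discs operad, and let $\Lambda$ be the group of derived automorphisms of its truncation to arities $\le r$. There is a natural map $O(d)\to\Lambda$.

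**(Q2) Change of structure group** [KK2, Theorem A and the introduction's discussion of particle embedding calculus]; compare [BW2]. For $s\le r$ there is an $\infty$-category $\mathcal D_s'$ of sets of size $\le s$, with morphism spaces
$$\coprod_{\alpha\colon S\to T}\Big(\prod_{t\in T}\mathbb E_d(\alpha^{-1}t)\Big)\times\Lambda^S.$$
The same formula with $O(d)$ in place of $\Lambda$ describes $\mathcal D_s$. The map $O(d)\to\Lambda$ induces a functor $\theta\colon\mathcal D_s\to\mathcal D'_s$ compatible with disjoint unions. Write $\theta_!$ for left Kan extension, and put
$$T_s(X)=\mathrm{Map}_{\mathcal D_s}(\underline X,\underline M),\qquad F_s(X)=\mathrm{Map}_{\mathcal D'_s}(\theta_!\underline X,\theta_!\underline M).$$
Then $T_1(X)$ and $F_1(X)$ are the spaces of maps $X\to M$ over $BO(d)$ and over $B\Lambda$ respectively, and
$$T_r(X)\simeq T_1(X)\times_{F_1(X)}F_r(X).$$

**(Q3) Rationalisation** [KK1, §7]; see also [FTW, §10]. Let $\Lambda'$ be the automorphism group of the $r$-truncation of the rationalised operad $\mathbb E_{d,\mathbb Q}$. Then $\Lambda\to\Lambda'$ is a rationalisation on identity components.

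**(Q4) Double stabilisation** [KK3, Theorem G and §2.2]. The stabilisation map $B\mathrm{SAut}(\mathbb E_{d-2,\mathbb Q})\to B\mathrm{SAut}(\mathbb E_{d,\mathbb Q})$ on orientation-preserving automorphisms is nullhomotopic. It is compatible with the orthogonal actions. Hence $BSO(d-2)\to B\mathrm{Aut}(\mathbb E_{d,\mathbb Q})$ is nullhomotopic.

**(Q5) Discs** [KS, Essay V], [KR, Theorem A]. Smoothing theory gives Morlet's isomorphism
$$\pi_{k-2}\mathrm{Diff}_\partial(D^d)\cong\pi_{d+k}(B\mathrm{STop}(d),BSO(d)).$$
Let $k\le2d-9$. This group is rationally zero unless $d+k=4m$ with $m\ge n$. In that case it has rank one. It is then detected by the relative class given by $p_m$ if $m>n$, and by $p_n-e^2$ if $m=n$.

## 4. Constructing topological bundles

Fix concentric closed discs $D_1\subset D_2\subset D_3$ in $M$, each in the interior of the next. Put $N_j=M\setminus\operatorname{int}D_j$ and $N=N_1$. Since $M$ is 2-connected and $d\ge6$, each $N_j$ is built from handles of index $\le d-3$.

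The first lemma gains one dimension over (Q4), using that $d$ is even. Khoroshkin and Willwacher [KW] prove a closely related statement over $\mathbb R$ by other means.

**Lemma 4.1.** *At every basepoint, the homomorphism*
$$\pi_k\mathrm{Map}(N,BSO(d-1))\to\pi_k\mathrm{Map}(N,B\Lambda)$$
*is rationally zero.*

*Proof.* Let $W$ be the Postnikov truncation in degree $d+k+1$ of the universal cover of $B\Lambda'$. By (Q3), $W$ is a simply connected rational space. As $N$ is a finite complex, the target is rationally $\pi_k\mathrm{Map}(N,W)$. So it suffices to show that $w\colon BSO(d-1)\to W$ is nullhomotopic.

Embed $O(d-2)$ in $SO(d-1)$ by $g\mapsto g\oplus\det g$. This induces an isomorphism on the rational cohomology of classifying spaces, both rings being $\mathbb Q[p_1,\dots,p_{n-1}]$. Therefore
$$\mathrm{Map}(BSO(d-1),W)\simeq\mathrm{Map}(BO(d-2),W)\simeq\mathrm{Map}(BSO(d-2),W)^{hC_2}.$$

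Let $Z$ be the component of the constant maps in $\mathrm{Map}(BSO(d-2),W)$. By (Q4), both $w$ and the constant map lie in $Z^{hC_2}$.

The space $Z$ is nilpotent and rational, with finitely many nonzero homotopy groups. The obstructions to joining two points of $Z^{hC_2}$ lie in $H^j(C_2;\pi_jZ)$ for $j\ge1$. They vanish for $j\ge2$, since the coefficients are rational vector spaces. They vanish for $j=1$ by induction along a central series of the uniquely divisible nilpotent group $\pi_1Z$. Hence $w$ is nullhomotopic. ∎

Isotopy extension gives a fibre sequence
$$\mathrm{Diff}_\partial(D_1)\to\mathrm{Diff}(M)\to\mathrm{Emb}(N,M).\tag{3}$$
The group $\mathrm{Homeo}_\partial(D_1)$ is contractible by the Alexander trick. We therefore get a homomorphism
$$\pi_{k-1}\mathrm{Emb}(N,M)\cong\pi_{k-1}(\mathrm{Diff}(M),\mathrm{Diff}_\partial(D_1))\to\pi_{k-1}\mathrm{Homeo}(M),$$
written $\phi\mapsto\bar\phi$. We choose representatives with $\bar\phi_t|_N=\phi_t$ for $t\in S^{k-1}$. Let $E_\phi\to S^k$ be the topological bundle with clutching function $\bar\phi$.

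**Proposition 4.2.** *The following holds if $r$ is large enough in terms of $M$ and $k$. Let $\gamma\in\pi_k(\mathrm{Map}(N,BO(d)),TN)$, viewed as a vector bundle on $N\times S^k$, map to zero in $\pi_k\mathrm{Map}(N,B\Lambda)$. Then there are $\phi\in\pi_{k-1}\mathrm{Emb}(N,M)$ and a fibre homotopy trivialisation $f\colon M\times S^k\to E_\phi$ such that $f^*T_vE_\phi\cong\gamma$ over $N_2\times S^k$.*

*Proof.* **Step 1: the embeddings.** Over the inclusion in $\mathrm{Map}(N,M)$, the fibres of $T_1(N)$ and $F_1(N)$ are $\Omega\mathrm{Map}(N,BO(d))$ and $\Omega\mathrm{Map}(N,B\Lambda)$. So $\gamma$, with a nullhomotopy of its image, gives a class in $\pi_k(F_1(N),T_1(N))$ all of whose underlying maps are the inclusion. By (Q2) and (Q1),
$$\pi_k(F_1(N),T_1(N))\cong\pi_k(F_r(N),T_r(N))\cong\pi_k(F_r(N),\mathrm{Emb}(N,M)).$$
We obtain $\phi\colon S^{k-1}\to\mathrm{Emb}(N,M)$ and an extension $\Psi\colon D^k\to F_r(N)$ of its image.

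Let $H\colon D^k\times N\to M$ be the underlying family of maps of $\Psi$. Form a vector bundle on $N\times S^k$ by gluing $TN$ over one hemisphere to $H^*TM$ over the other, using the derivative of $\phi$. This bundle depends only on the class of $(H,d\phi)$ in $\pi_k(\mathrm{Map}(N,M),T_1(N))$. Hence it is $\gamma$.

It remains to extend $H|_{D^k\times N_2}$ to a map $\bar H\colon D^k\times M\to M$ that equals $\bar\phi$ on $S^{k-1}\times M$. We can then define $f$ to be the identity over one hemisphere and $\bar H$ over the other. To find $\bar H$ we keep track of one extra point, following an idea from [TW, We].

**Step 2: adding a point.** For a presheaf $X$ on $\mathcal D_s$ with $s\le r$, we have
$$(\theta_!X)(S)\simeq X(S)\times_{O(d)^S}\Lambda^S.\tag{4}$$
Indeed, the natural map is an equivalence on representables by (Q2), and both sides preserve colimits. Thus $\theta_!$ commutes with lowering $s$.

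Formula (4) also shows that $X(S)$ is the fibre of the natural map $(\theta_!X)(S)\to(\Lambda/O(d))^S$. So every map of presheaves $X\to X'$ satisfies
$$X\simeq X'\times_{\theta^*\theta_!X'}\theta^*\theta_!X.\tag{5}$$

For $X$ on $\mathcal D_r$, define $X^+$ on $\mathcal D_{r-1}$ by $X^+(S)=X(S\sqcup *)_{hO(d)}$. Make the same definition on $\mathcal D'_r$, using $\Lambda$. There is a natural forgetful map $X^+\to X$, and (4) gives $\theta_!(X^+)\simeq(\theta_!X)^+$.

Geometrically, $\underline M^+(S)$ is the space of embeddings of $S\times\mathbb R^d$ in $M$ together with a point outside the image. In particular $\underline M^+(\varnothing)\simeq M$. Put
$$Y_0=\mathrm{Emb}(N_3\sqcup *,M),\qquad Y_1=\mathrm{Map}_{\mathcal D_{r-1}}(\underline{N_3},\underline M^+),$$
$$Y=\mathrm{Map}_{\mathcal D'_{r-1}}(\theta_!\underline{N_3},\theta_!\underline M^+).$$
Forgetting the point gives a diagram
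$$\begin{array}{ccccc}Y_0&\to&Y_1&\to&Y\\ \downarrow&&\downarrow&&\downarrow{\scriptstyle\rho}\\ \mathrm{Emb}(N_3,M)&\to&T_{r-1}(N_3)&\to&F_{r-1}(N_3).\end{array}$$
Evaluation at $\varnothing$ gives $\mathrm{ev}\colon Y\to M$. On $Y_0$ it records the position of the extra point.

The right square is cartesian by (5) and adjunction. The lower left map is highly connected by (Q1). So is $Y_0\to Y_1$: it is a map over $M$, and on the fibre over $x$ it is the map of (Q1) for $\mathrm{Emb}(N_3,M\setminus x)$.

The fibre of the left vertical map over the inclusion is $\operatorname{int}D_3$, which is contractible. Hence, for large $r$, the fibre of $\rho$ over the inclusion is $(d+k)$-connected.

**Step 3: extending $H$.** A point $x\in\partial D_2$ lies in $\operatorname{int}N\setminus N_3$. So it defines a map $j_x\colon\underline{N_3}\to\underline N^+$. Define
$$c\colon F_r(N)\times\partial D_2\to Y,\qquad c(\psi,x)=\psi^+\circ\theta_!j_x.$$
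Then $\rho\, c(\psi,x)$ is the restriction of $\psi$ to $N_3$, and $\mathrm{ev}\,c(\psi,x)$ is the value at $x$ of the underlying map of $\psi$. By naturality, on $\mathrm{Emb}(N,M)\times\partial D_2$ the map $c$ agrees, as a map over $F_{r-1}(N_3)\times M$, with $(\psi,x)\mapsto(\psi|_{N_3},\psi(x))\in Y_0$.

Consider the map
$$D^k\times D_2\to F_{r-1}(N_3),\qquad(t,x)\mapsto\Psi_t|_{N_3}.$$
Lift it along $\rho$ over the boundary as follows:

- on $D^k\times\partial D_2$, use $c(\Psi_t,x)$;
- on $S^{k-1}\times D_2$, use $(\phi_t|_{N_3},\bar\phi_t(x))\in Y_0$.

These lifts agree on the overlap. By Step 2 they extend over the $(d+k)$-disc $D^k\times D_2$.

Composing with $\mathrm{ev}$ gives a map $D^k\times D_2\to M$. It agrees with $H$ on $D^k\times\partial D_2$ and with $\bar\phi$ on $S^{k-1}\times D_2$. Gluing it to $H|_{D^k\times N_2}$ gives $\bar H$. ∎

## 5. Smoothing, and the proof of Theorem B

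**Lemma 5.1.** *Let $k\le2d-9$ and $\phi\in\pi_{k-1}\mathrm{Emb}(N,M)$. Suppose that $e(T_vE_\phi)^2=0$ and $p_i(T_vE_\phi)=0$ for all $i\ge n$. Then a nonzero multiple of $\phi$ lifts to $\pi_{k-1}\mathrm{Diff}(M)$.*

*Proof.* Let $\delta\in\pi_{k-2}\mathrm{Diff}_\partial(D_1)$ be the boundary of $\phi$ in (3). We must show that $\delta$ has finite order.

Regard $\phi$ as an element of $\pi_k(B\mathrm{Diff}(M),B\mathrm{Diff}_\partial(D_1))$. It is then a smooth $M$-bundle over a $k$-disc. Its restriction to the boundary is the union of $S^{k-1}\times N$ and the smooth disc bundle classified by $\delta$. The bundle $E_\phi$ is obtained by trivialising this disc bundle topologically and attaching $U\times M$, where $U$ is a second $k$-disc.

Thus $T_vE_\phi$ is a vector bundle outside the interior of the ball $C=U\times D_1$. It is classified by a map of pairs
$$(E_\phi,E_\phi\setminus\operatorname{int}C)\to(B\mathrm{STop}(d),BSO(d)).$$
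Let $\omega$ be the class of its restriction to $(C,\partial C)$. By the definition of Morlet's isomorphism, $\omega$ corresponds to $\pm\delta$.

By (Q5) we may assume $d+k=4m$ with $m\ge n$. By excision, the detecting class in (Q5) takes on $\omega$ the value $\langle p_m(T_vE_\phi),[E_\phi]\rangle$ if $m>n$. It takes the value $\langle(p_n-e^2)(T_vE_\phi),[E_\phi]\rangle$ if $m=n$. Both are zero by hypothesis. ∎

*Proof of Theorem B.* Suppose $q_i(\xi)=0$ for all $i\ge n$.

First let $k\ge2d-6$ with $k\ne2d-4$. For $i<n$ the degree $4i-k$ is negative, 1 or 2. So $q(\xi)=0$, and $\xi$ has finite order by Lemma 2.1(b). A nonzero multiple of $\xi$ is then $0\in\mathcal B_k(M)$.

Now let $3\le k\le2d-9$, and fix $r$ as in Proposition 4.2. Since $N$ has nonempty boundary, $TN=V\oplus\mathbb R$ for an oriented bundle $V$. The classes $p_1,\dots,p_{n-1}$ give a rational equivalence $BSO(d-1)\to\prod_{i<n}K(\mathbb Q,4i)$. Hence
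$$\pi_k(\mathrm{Map}(N,BSO(d-1)),V)\otimes\mathbb Q\cong\bigoplus_{i<n}H^{4i-k}(N).$$
So for some integer $a>0$ there is a class $\gamma_0$ in this homotopy group with
$$p(\gamma_0)=p(N)\times1+a\,q(\xi)|_N\times\iota.$$
This is where the hypothesis on $\xi$ is first used.

By Lemma 4.1, after passing to a multiple we may apply Proposition 4.2 to $\gamma=\gamma_0\oplus\mathbb R$. We get a fibre homotopically trivialised bundle $E_\phi$ such that $q(E_\phi)$ and $a\,q(\xi)$ agree on $N_2$. Both lie in $\ker\lambda$, so they are equal by Lemma 2.1(a).

Thus $p_i(T_vE_\phi)=0$ for $i\ge n$. Also $e(T_vE_\phi)^2=0$ by Lemma 2.1(c). By Lemma 5.1, $b\phi$ lifts to $\pi_{k-1}\mathrm{Diff}(M)$ for some $b>0$.

The resulting smooth bundle is topologically the pullback of $E_\phi$ along a self-map of $S^k$ of degree $b$. With the pulled-back trivialisation it defines $\xi'\in\mathcal B_k(M)$ with $q(\xi')=ab\,q(\xi)$. By Lemma 2.1(b), $\xi'-ab\,\xi$ has finite order. So a nonzero multiple of $\xi$ lies in $\mathcal B_k(M)$. ∎

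## 6. The Cayley plane and positive curvature

We have $H^*(P)=\mathbb Q[u]/(u^3)$ with $|u|=8$, and $p(P)=1+6u+39u^2$ [BH, Theorem 19.4]. Hence
$$p(P)^{-1}=1-6u-3u^2,\qquad L(P)=1+\tfrac{14}{15}u+u^2,\qquad\hat A(P)=1-\tfrac1{240}u.$$

If $4\nmid k$, then $\mathcal S_k(P)$ is finite and Theorem A is immediate. Let $k=4l$, and write
$$q_l=x,\qquad q_{l+2}=yu,\qquad q_{l+4}=zu^2.$$
Then $\epsilon=x+(y-6x)u+(z-6y-3x)u^2$, and (1) becomes
$$\lambda=\sigma_0x+\sigma_1y+h_{l+4}z,\qquad\hat A=\alpha_0x+\alpha_1y+a_{l+4}z,$$
where
$$\sigma_0=h_l-\tfrac{28}5h_{l+2}-3h_{l+4},\qquad\sigma_1=\tfrac{14}{15}h_{l+2}-6h_{l+4},$$
$$\alpha_0=\tfrac1{40}a_{l+2}-3a_{l+4},\qquad\alpha_1=-\tfrac1{240}a_{l+2}-6a_{l+4}.$$

**Lemma 6.1.** *For all $l\ge1$, the numbers $\sigma_0,\sigma_1,\alpha_0$ are negative and $\alpha_1$ is positive.*

*Proof.* For $s\ge2$,
$$\eta(s)<1-2^{-s}+3^{-s}<1-2^{-s-4}<\eta(s+4).$$
So (2) gives $h_{i+2}/h_i>16/\pi^4>0.1642$. Therefore
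$$\sigma_0/h_l<1-0.91952-0.08088<0,\qquad\sigma_1/h_{l+2}<\tfrac{14}{15}-0.9852<0.$$
The other two signs follow from $a_i<0$ and $a_{i+2}/a_i<(2\pi)^{-4}<1/120$. ∎

The group $\pi_j\mathrm{hAut}(P)\otimes\mathbb Q$ is $\mathbb Q$ for $j=15,23$, and is zero for all other $j\ge1$ [MS, proof of Theorem 5.1]. The group $F_4$ acts by isometries on $P=F_4/\mathrm{Spin}(9)$. For the next lemma, compare [HL].

**Lemma 6.2.** *The map $\pi_jF_4\to\pi_j\mathrm{hAut}(P)$ is rationally onto for $j=15,23$.*

*Proof.* It suffices to show that the map is rationally nonzero.

Since $\pi_{22}\mathrm{Spin}(9)$ is finite, $\pi_{23}F_4\otimes\mathbb Q$ maps onto $\pi_{23}P\otimes\mathbb Q=\mathbb Q$. This map factors through $\pi_{23}\mathrm{hAut}(P)\otimes\mathbb Q$, which settles $j=23$.

The group $\mathrm{Spin}(9)$ acts transitively on the unit tangent sphere at its fixed point, with stabiliser $\mathrm{Spin}(7)$. Since $\pi_{14}\mathrm{Spin}(7)$ is finite, some element of $\pi_{15}\mathrm{Spin}(9)$ has nonzero degree on this sphere. The associated $P$-bundle over $S^{16}$ has a section on which $e(T_v)$ is nonzero, and so does each nonzero multiple.

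In a fibre homotopically trivial bundle, $e(T_v)=3u^2\times1$ by Lemma 2.1(c). This class is decomposable, so it vanishes on every section. Hence no nonzero multiple of our bundle is fibre homotopically trivial. ∎

*Proof of Theorem A.* The condition $q_i=0$ for $i\ge8$ is empty for $l\le3$. For $l=4,5$ it says $z=0$. For $l\ge6$ it implies $y=z=0$, and then $x=0$ because $\lambda=0$ and $\sigma_0\ne0$.

For $l\le5$, Theorem B applies, since $k\le20<2d-8=24$. For $l\ge6$ the condition says exactly that $\xi$ has finite order, so only necessity is needed. This proves (a) and the first row of (b).

For the second row, $\pi_k\mathrm{hAut}(P)$ is rationally zero. So
$$0\to\mathcal S_k(P)\to\pi_kB\widetilde{\mathrm{Diff}}(P)\to\pi_kB\mathrm{hAut}(P)$$
is rationally exact. Rationally, the image of $\pi_kB\mathrm{Diff}(P)$ meets the first term in $\mathcal B_k(P)$. It maps onto the last term by Lemma 6.2. This adds one to the rank exactly when $k=16$ or $24$.

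For (c), first let $l\le5$ and take $(x,y,z)=(\sigma_1,-\sigma_0,0)$. This rational vector lies in $\ker\lambda$ and satisfies the condition in (a). So a positive multiple is realised by a smooth bundle. By Lemma 6.1, the form $\hat A$ takes on this vector the value
$$\alpha_0\sigma_1-\alpha_1\sigma_0>0.$$

Now let $l\ge6$. The $\hat A$-genus is a homomorphism on $\pi_kB\mathrm{Diff}(P)$. By Lemma 6.2, this group is rationally spanned by fibre homotopically trivial bundles and $F_4$-bundles. The former have $q=0$, hence $\hat A=0$. The latter have spin total spaces of positive scalar curvature, hence $\hat A=0$ by Lichnerowicz's theorem. ∎

*Proof of Corollary C.* We first construct the bundles in (b), using the choice of classes from [Fr]. Let $d+k=4m$. Since $m<n$, Theorem B realises a multiple of every element of $\ker\lambda$.

Let $j\geq 1$ be minimal with $p_j(M)\ne0$. Choose $\epsilon_{m-j}$ with $\langle p_j(M)\epsilon_{m-j},[M]\rangle=1$. Choose $\epsilon_m$ with $\langle\epsilon_m,[M]\rangle=v$, and set the other components to zero. By (1),
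$$\lambda=h_jh_{m-j}+h_mv,\qquad\hat A=a_ja_{m-j}+a_mv.$$
By (2), the solution $v$ of $\lambda=0$ is negative, and it gives $\hat A>0$.

The curvature statements follow by Hitchin's standard argument. Let $\psi\in\pi_{k-1}\mathrm{Diff}(M)$ be the clutching class of a bundle with $\hat A\ne0$. Let $g$ have positive scalar curvature. Suppose the orbit class $\psi^*g$ had finite order in the space of such metrics. Then a nonzero multiple of the bundle would have fibrewise positive scalar curvature. Shrinking the fibres would give positive scalar curvature on its total space, which is 2-connected and so spin. This contradicts Lichnerowicz's theorem.

So $\psi^*g$ has infinite order there, and hence in every invariant subspace containing $g$. Part (a) follows from Theorem A(c) with the standard metric on $P$. ∎

## 7. Proof of Theorem D

We have $\Sigma^kP_+\simeq S^k\vee\Sigma^kP$. At each prime, $G/O\simeq BSO\times\operatorname{cok}J$ [MM, Chapter 5]. Since $\pi_7KO=0$, the attaching map of the top cell of $P$ becomes null after smashing with $KO$. So $[\Sigma^kP,BSO]\cong\pi_{k+8}(BO)^2$. This gives the formula for $\mathcal N_k$.

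For even $k$ the surgery sequence reads
$$0\to\mathcal S_k(P)\to\mathcal N_k\xrightarrow{\ \sigma\ }L_{16+k}(\mathbb Z)\to\mathcal S_{k-1}(P)\to\mathcal N_{k-1}\to0.$$
It remains to find the image of $\sigma$.

**(a)** By [MS, Theorem 1.4], the image is generated by $t_m$, $t_{m+4}$ and
$$\tfrac{14}{15}\,t_{m+2}+\frac{j_{m+2}+240c_m}{240\,j_{m+4}}\,t_{m+4}\tag{6}$$
for a certain integer $c_m$. The same theorem says that its index has the 2-adic valuation of $t_m$. This proves the formula at the prime 2. At odd primes we need only consider $p$ dividing both $t_m$ and $t_{m+4}$.

The numbers $2^{2m-1}-1$ and $2^{2m+7}-1$ are coprime, so $p$ divides $n_m$ or $n_{m+4}$. By the theorems of von Staudt and Kummer, $p$ is then irregular. In particular $p>7$.

Also $p\nmid j_{m+4}$. Otherwise $p\nmid n_{m+4}$ and $(p-1)\mid2m+8$. Then $2^{2m+7}\equiv\frac12\not\equiv1\pmod p$, which contradicts $p\mid t_{m+4}$.

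So in $\mathbb Z_{(p)}$, the number (6) is a unit multiple of $t_{m+2}$ modulo $t_{m+4}$. This proves (a).

**(b)** By Brumfiel–Madsen–Milgram [BMM], the Kervaire obstruction of a smooth normal invariant $f\colon X\to G/O$ is
$$\Big\langle V(X)^2\sum_jf^*K_{2^j-2},[X]\Big\rangle.$$
Here $V$ is the total Wu class, and $K_{2^j-2}\in H^{2^j-2}(G/O;\mathbb Z/2)$ are the Kervaire classes.

For $X=P\times S^k$ we have $V^2=1+u^2$. So $\sigma(f)$ is the Kervaire invariant of $f|_{S^k}$, plus the term $\langle f^*K_{k+16},[X]\rangle$ when $k+18$ is a power of two.

The Kervaire invariant on $\pi_i(G/O)$ is nonzero exactly for $i\in\{2,6,14,30,62,126\}$; see [Br, HHR, LWX]. Hence $\sigma$ is onto for these values of $k$. It is also onto for $k=46$ and $110$, using maps that factor through the top cell. For every other $k$ allowed in (b), both terms vanish. ∎
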